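# Rational dressing of arbitrary rank and order for the vector sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all solutions of the vector sine-Gordon equation obtained from the vacuum by rational dressing, with no restriction on ranks, pole orders or velocities. As $t\to\pm\infty$ each of them splits, uniformly in $x$, into kinks, breathers, helical solitons and their bound states. We compute all trajectories and polarisation vectors. The position shifts of kinks and breathers do not depend on the polarisations, whereas those of helical solitons do. We also find all localised periodic solutions and show that residues of higher rank give no new breathers.

## 1 Introduction

We study the $O(n)$-invariant sine-Gordon equation $D_t(\alpha_x/\beta)=\alpha$ in the form
$$u_t=\alpha,\qquad \alpha_x=\beta u,\qquad \beta_x=-u\cdot\alpha,\qquad \beta^2+\alpha\cdot\alpha=1, \tag{1}$$
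where $u,\alpha\in\mathbb R^n$ and $\beta\in\mathbb R$. We take $n\ge2$; the scalar equation is a subsystem. For complex vectors, $a\cdot b=a^Tb$ is the bilinear product and $|a|$ is the Hermitian norm. A vector is isotropic if $a\cdot a=0$.

Equation (1) goes back to Pohlmeyer and Rehren [1]. Mikhailov, Papamikos and Wang [2] applied the dressing method [3, 4] to it, using simple poles with residues of rank one. They obtained kinks and breathers and computed the collision of two solitons with different speeds. They concluded that the shifts depend only on the positions of the poles, and they left open whether breathers of higher rank exist. Determinant formulas for simple poles of general rank were later given for the vector modified KdV hierarchy [5].

Several related facts are known. Solitons with an internal orientation, which we call helical, were studied in symmetric space sine-Gordon theories in [6]. Time delays that depend on orientation were computed for giant magnons in [7]. The distinction between helical solitons and breathers parallels that between ferromagnetic and polar solitons of spinor condensates [8]. Multiple poles produce logarithmically separating solitons for the scalar sine-Gordon and nonlinear Schrödinger equations [9, 10, 11]. For a different three-component equation, an imaginary double pole was treated analytically in [12], and further cases numerically.

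Here we treat every rational dressing of the vacuum. The solutions are parametrised by a rational vector function $r(\lambda)$ (Proposition 2). Let $r$ have a pole of order $m$ at $\mu=\gamma+i\omega$, $\omega>0$, and define $m'\in\{0,\dots,m\}$ by
$$m+m'=\max\{m,\ \text{order of the pole of } r\cdot r \text{ at }\mu\}. \tag{2}$$
Put $\Sigma_m=\{m-1,m-3,\dots,1-m\}$ and $\Sigma_0=\emptyset$. Our main result, Proposition 7, says that the pair $\mu,-\bar\mu$ emits one soliton along each of the curves
$$X_{\mu,j}(t)=-\frac{t}{|\mu|^2}+\frac j\omega\log|t|,\qquad j\in\Sigma_m\cup\Sigma_{m'}. \tag{3}$$
This soliton is a kink or a breather if $j\in\Sigma_m\cap\Sigma_{m'}$, and it is helical otherwise. Thus a pole with $\gamma\ne0$ gives $m'$ breathers flanked by $m-m'$ helical solitons when $m-m'$ is even. It gives $m+m'$ helical solitons and no breather when $m-m'$ is odd. We obtain all asymptotic parameters and a uniform error bound, with no genericity assumption.

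This determines the range of validity of the collision law of [2]. It holds for the positions and phases of kinks and breathers in solutions of any rank and order (Proposition 8). It fails for helical solitons, although these are among the data admitted in [2] (Proposition 9). The question on higher rank has a negative answer (Proposition 4). More generally, we list all localised solutions that are periodic up to translation and rotation, without assuming that they come from dressing (Proposition 5).

We use the Grassmannian model of loop groups [13, 14], and $r$ is the reflectionless case of the scattering data of [15]. The main new step is to split $r$ near each pole into two isotropic parts. For every $n$, this reduces the asymptotic problem to the factorisation of two scalar Hankel matrices.

## 2 Dressing with poles of arbitrary rank and order

Let $e_1,e_2$ be the first two basis vectors of $\mathbb C^{n+2}$, and identify $\mathbb C^n$ with the span of the others. Write $a\wedge b=ab^T-ba^T$. System (1) is the compatibility condition of [2]
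$$\Psi_x=(\lambda J+U)\Psi,\qquad \Psi_t=-\lambda^{-1}V\Psi, \tag{4}$$
where $J=e_1\wedge e_2$, $U=u\wedge e_2$ and $V=e_1\wedge(\beta e_2+\alpha)$. We record a solution as $w=(U,V-J)$. The vacuum $w=0$ has the fundamental solution $\Psi_0=e^{\theta J}$, where $\theta(\lambda)=\lambda x-t/\lambda$.

Let $Q=\mathrm{diag}(-1,1,\dots,1)$. A *dressing matrix* is a matrix $\Phi(\lambda;x,t)$, rational in $\lambda$, such that $\Phi\Psi_0$ solves (4) for a smooth solution of (1), and
$$\Phi(\infty)=I,\quad \Phi^T\Phi=I,\quad \overline{\Phi(\bar\lambda)}=\Phi(\lambda),\quad Q\Phi(-\lambda)Q=\Phi(\lambda). \tag{5}$$
As in [2], the normalisation at infinity only removes a constant rotation. Such a matrix is unitary on $\mathbb R$, so it has no real poles. If $\Phi=I+B/\lambda+\cdots$, then
$$w=\big([B,J],\ \Phi(0)J\Phi(0)^{-1}-J\big). \tag{6}$$

At a point $\mu=\gamma+i\omega$ of the upper half-plane $\mathbb C_+$ we write $z=\lambda-\mu$ and $b_\mu=(\lambda-\mu)/(\lambda-\bar\mu)$. We denote by $\mathcal O$ the ring of holomorphic germs at $\mu$. A *lattice* is a set $\Lambda=G\mathcal O^d$, where $G$ is an invertible meromorphic matrix germ. Its dual is $\{f:f\cdot\Lambda\subset\mathcal O\}=G^{-T}\mathcal O^d$.

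Lattices with $z^M\mathcal O^d\subset\Lambda\subset z^{-M}\mathcal O^d$ correspond to subspaces of the finite-dimensional space $z^{-M}\mathcal O^d/z^M\mathcal O^d$. We measure distances between subspaces by the norm of the difference of their orthogonal projectors.

A *family* is a choice of lattices $\Lambda_\mu$, $\mu\in\mathbb C_+$, equal to $\mathcal O^{n+2}$ outside a finite set. Put $f^\sharp(\lambda)=Q\overline{f(-\bar\lambda)}$. A family is *admissible* if its lattices are self-dual and $\Lambda_{-\bar\mu}=\Lambda_\mu^\sharp$. The following fact is standard (cf. [13]). We prove it because we need the dependence on the data.

**Proposition 1.** *For each family there is a unique rational matrix $\Phi$, unitary on $\mathbb R$, with $\Phi(\infty)=I$ and $\Phi\Lambda_\mu=\mathcal O^{n+2}$ for all $\mu\in\mathbb C_+$. It satisfies (5) if and only if the family is admissible. When the finite set and $M$ are fixed, $\Phi$ is the restriction of a smooth map from a product of Grassmannians to a finite-dimensional space of rational matrices.*

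*Proof.* The ratio $G$ of two such matrices is holomorphic and invertible in the closed upper half-plane. It is also holomorphic in the lower one, since $G(\lambda)^{-1}=G(\bar\lambda)^*$. Hence $G=I$.

For existence, let $b=\prod b_\mu^M$ over the finite set. Let $\mathcal H$ be the Hardy space of $\mathbb C^{n+2}$-valued functions on $\mathbb C_+$, with squared norm $\frac1{2\pi}\int_{\mathbb R}|f|^2$. The functions whose germs lie in $b\Lambda_\mu$ for all $\mu$ form a closed subspace containing $b^2\mathcal H$. It is invariant under multiplication by bounded holomorphic functions. By the Beurling–Lax theorem [16], such a subspace of finite codimension equals $\Theta\mathcal H$, where $\Theta$ is rational, holomorphic in $\mathbb C_+$ and unitary on $\mathbb R$. Normalise $\Theta(\infty)=I$ and set $\Phi=b\Theta^{-1}$.

An orthonormal basis $f_l$ of $\mathcal H\ominus\Theta\mathcal H$ gives the reproducing kernel
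$$\sum_l f_l(\lambda)f_l(\kappa)^*=i\,\frac{I-\Theta(\lambda)\Theta(\kappa)^*}{\lambda-\bar\kappa}.$$
Multiplying by $\lambda$ and letting $\lambda\to\infty$, we obtain
$$\Phi(\lambda)=b(\lambda)\Big(I+i\sum_l f_l^\infty f_l(\bar\lambda)^*\Big),\qquad f_l^\infty=\lim_{\lambda\to\infty}\lambda f_l(\lambda). \tag{7}$$
The map $f\mapsto f/b$ identifies the fixed space $\mathcal H\ominus b^2\mathcal H$ with $\bigoplus_\mu z^{-M}\mathcal O^{n+2}/z^M\mathcal O^{n+2}$. In this space the $f_l$ span the orthogonal complement of the lattices. The sum in (7) is linear in the projector onto that complement, which proves smoothness.

Finally, $\Phi^{-T}$ belongs to the dual family, and $Q\overline{\Phi(-\bar\lambda)}Q$ belongs to the family transformed by $\sharp$. The assertion on (5) follows from uniqueness. ∎

Formula (6) now defines $w(\Lambda)$ for every family. We shall use three properties.

* **(a)** For a fixed finite set and fixed $M$, the function $w(\Lambda)$ is Lipschitz, because Grassmannians are compact.
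* **(b)** If all lattices are $J$-invariant, their matrix $\Xi$ commutes with $J$, and $w=0$. Indeed, $e^{cJ}\Xi e^{-cJ}=\Xi$ for real $c$ by uniqueness.
* **(c)** For such $\Xi$ and any family, $w(\Xi\Lambda)=w(\Lambda)$, because (6) is unchanged by $\Phi\mapsto\Phi\Xi^{-1}$.

The isotropic vectors $e_+=-\frac12(e_1+ie_2)$ and $e_-=-e_1+ie_2$ satisfy
$$Je_\pm=\pm ie_\pm,\qquad e_+\cdot e_-=1,\qquad e_\pm^\sharp=-e_\pm.$$
For $\rho\in\mathbb C^n$ let $N(\rho)=\exp(\rho\wedge e_+)$. Then $N(\rho)N(\rho')=N(\rho+\rho')$ and, for $\mathbf c\in\mathbb C^n$,
$$Ne_+=e_+,\qquad N\mathbf c=\mathbf c-(\rho\cdot\mathbf c)e_+,\qquad Ne_-=e_-+\rho-\tfrac12(\rho\cdot\rho)e_+. \tag{8}$$
An orthogonal matrix $\Xi$ commuting with $J$ acts on $e_\pm$ by scalars $s^{\pm1}$ and on $\mathbb C^n$ by an orthogonal matrix $R$. We call $s,R$ its *blocks*. Then
$$\Xi N(\rho)\Xi^{-1}=N(sR\rho). \tag{9}$$

Let $\mathcal R$ be the set of rational $\mathbb C^n$-valued functions $r$ with all poles in $\mathbb C_+$, $r(\infty)=0$ and $r^\sharp=-r$. For $r\in\mathcal R$ the family
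$$\Lambda_\mu(x,t)=\Psi_0N(r)\mathcal O^{n+2}=N(e^{i\theta}r)\mathcal O^{n+2} \tag{10}$$
is admissible. Denote its matrix by $\Phi_r$, and the corresponding pair (6) by $w[r](x,t)$.

**Proposition 2.** *For every $r\in\mathcal R$, the pair $w[r]$ is a smooth solution of (1) on $\mathbb R^2$. Every solution obtained from a dressing matrix equals $w[r]$ for exactly one $r\in\mathcal R$.*

*Proof.* By Proposition 1, $\Phi=\Phi_r$ is smooth in $x,t$. Put $\Psi=\Phi\Psi_0$. The matrix $\Psi N(r)$ is holomorphic and invertible in $\mathbb C_+$. Hence the rational functions
$$\Psi_x\Psi^{-1}=\Phi_x\Phi^{-1}+\lambda\Phi J\Phi^{-1},\qquad \Psi_t\Psi^{-1}=\Phi_t\Phi^{-1}-\lambda^{-1}\Phi J\Phi^{-1}$$
have no poles in $\mathbb C_+$, and by reality none in the lower half-plane. Their behaviour at $0$ and $\infty$ gives (4) with (6).

By (5), $B$ is real, skew-symmetric and anticommutes with $Q$. Thus $[B,J]=u\wedge e_2$, where $u$ is the $\mathbb R^n$-component of $Be_1$. Also $\Phi(0)$ is real and orthogonal with $\Phi(0)e_1=\pm e_1$, so $V$ has the required form.

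Next we put a self-dual lattice $\Lambda$ in normal form. The germs $f\cdot e_+$, $f\in\Lambda$, form $z^{-l}\mathcal O$ for some integer $l$. By duality, $z^le_+\in\Lambda$. Choose $f\in\Lambda$ with $f\cdot e_+=z^{-l}$. Subtracting $\frac12(f\cdot f)z^le_+$ makes it isotropic, and then $f=z^{-l}N(\rho)e_-$ for a meromorphic germ $\rho$. The self-dual lattice $N(-\rho)\Lambda$ contains $z^le_+$ and $z^{-l}e_-$, whose product is $1$. Therefore
$$\Lambda=N(\rho)\Lambda^0,\qquad \Lambda^0=z^l\mathcal Oe_+\oplus\Gamma\oplus z^{-l}\mathcal Oe_-. \tag{11}$$
Here $\Gamma$ consists of the $\mathbb C^n$-components of the elements of $\Lambda$ orthogonal to $e_+$. So $\Lambda^0$ is determined by $\Lambda$.

Let $\Phi$ be any dressing matrix. The fundamental solution of (4) normalised at the origin is $\Phi\Psi_0\Phi(\lambda;0,0)^{-1}$, and it is holomorphic and invertible for $\lambda\neq0$. Hence the lattices $\Lambda_\mu=\Phi^{-1}\mathcal O^{n+2}$ satisfy $\Lambda_\mu(x,t)=\Psi_0\Lambda_\mu(0,0)$.

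Apply (11) at the origin. The family $\Lambda^0$ is admissible and $J$-invariant. Let $\Xi$ be its matrix, with blocks $s,R$. By (9), $\Xi\Lambda_\mu(0,0)=N(r)\mathcal O^{n+2}$, where $r$ is the sum of the principal parts of the germs $sR\rho$. The lattice $N(\rho)\mathcal O^{n+2}$ determines the principal part of $\rho$, so admissibility gives $r\in\mathcal R$. Thus
$$\Phi=\Phi_r\,\Xi, \tag{12}$$
and the solution is $w[r]$.

Finally, the principal parts of $e^{i\theta}r$ tend to zero as $x\to+\infty$, so $\Phi_r\to I$. If $w[r]=w[\tilde r]$, then $\Phi_r^{-1}\Phi_{\tilde r}=\Psi_0C(\lambda)\Psi_0^{-1}$. For real $\lambda$ the matrix $\Psi_0$ is unitary, so the limit gives $C=I$. Hence $r=\tilde r$. ∎

The integers $m,m'$ in (2) do not change if we multiply $r$ by $e^{i\theta}$ or add a vector holomorphic at $\mu$. At an imaginary pole the leading coefficient of $r$ lies in $i^{m-1}\mathbb R^n$, so $m'=m$ there.

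### 2.1 Kinks, breathers and helical solitons

Suppose that $\Phi$ has a simple pole at $\mu$ with residue $A$. Then $\Lambda=\Phi^T\mathcal O^{n+2}$ lies between $z\mathcal O^{n+2}$ and $z^{-1}\mathcal O^{n+2}$. The residues of its elements form the isotropic space $W=\operatorname{im}A^T$. By duality,
$$\Lambda\cap\mathcal O^{n+2}=\{f\in\mathcal O^{n+2}: f(\mu)\cdot W=0\}. \tag{13}$$
If $W=\mathbb Cv$ and $z^{-1}v+f\in\Lambda$ with $f$ holomorphic, then self-duality gives $f(\mu)\cdot v=0$. Hence $z^{-1}v\in\Lambda$, and $v$ determines $\Lambda$. This lets us express the rank one solutions of [2] in terms of $r$.

**Proposition 3.** *Put $a=e^{i\theta(\mu)}a_0$. If $\mu=i\omega$ and $r=a_0/(\lambda-\mu)$ with $a_0\in\mathbb R^n$, then*
$$u=\frac{a}{1+|a|^2/(16\omega^2)}. \tag{14}$$
*If $\gamma\ne0$ and $r=a_0/(\lambda-\mu)+\bar a_0/(\lambda+\bar\mu)$ with $a_0\in\mathbb C^n$, then*
$$u=\frac{2\operatorname{Re}\big((1+\bar\sigma)a\big)}{1+|a|^2/(8\omega^2)+|\sigma|^2-2\omega^2\gamma^{-2}\operatorname{Re}\sigma},\qquad \sigma=\frac{\gamma^2\,a\cdot a}{16\omega^2\mu^2}. \tag{15}$$

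*Proof.* Let $v=N(\mathbf c)e_-=(p,q,\mathbf c^T)^T$, so that $p=-1+\mathbf c\cdot\mathbf c/4$ and $q=i(1+\mathbf c\cdot\mathbf c/4)$. The lattice of $v$ has the form (11) with $\rho=\mathbf c$, $l=1$ and $\Gamma=\mathcal O^n$. Thus $R=I$, and $s=b_\mu^{-1}$ or $s=(b_\mu b_{-\bar\mu})^{-1}$ in the two cases. The residue of $s\mathbf c$ is, respectively,
$$a=2i\omega\mathbf c\qquad\text{or}\qquad a=2i\omega\mu\mathbf c/\gamma.$$

By [2, Propositions 5 and 7], the matrix with this lattice has residue $yv^T$ at $\mu$, where the $\mathbb C^n$-component of $y$ is, respectively,
$$\mathbf y=-\frac{\mu\mathbf c}{p^2}\qquad\text{or}\qquad \mathbf y=\frac{2\gamma\omega\mu}{\Delta^2}\Big(2\gamma\omega\bar p^2\mathbf c+\bar\mu\big(i\bar\mu|v|^2-2\omega|p|^2\big)\bar{\mathbf c}\Big).$$
Here $\Delta=|\mu|^2|v|^2-2\omega^2|p|^2$. Summing the residues gives $u=2p\mathbf y$ in the first case. In the second it gives
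$$u=4\operatorname{Re}(p\mathbf y)=8\gamma\omega\Delta^{-1}\operatorname{Im}(\mu\bar p\,\mathbf c).$$
Now substitute for $\mathbf c$. In the second case $p=-1-\sigma$, and $\Delta$ is $2\gamma^2$ times the denominator in (15). ∎

There are three types of soliton, each with velocity $-|\mu|^{-2}$.

* The *kink* (14) is located where $|a|=4\omega$.
* The *breather* is (15) with $a\cdot a\ne0$. It is located where $|\sigma|=1$, and its phase is $\arg\sigma$. Its shape depends on $\chi=|a|^2/|a\cdot a|\geq1$. The scalar breather has $\chi=1$.
* The *helical soliton* is (15) with $a\ne0$ and $a\cdot a=0$. It is located where $|a|^2=8\omega^2$. If $X(t)$ is this point, then for some orthonormal $n_1,n_2\in\mathbb R^n$
$$u=\frac{2\omega\,(n_1\cos\phi+n_2\sin\phi)}{\cosh\omega(x-X)},\qquad \phi=\operatorname{Re}\theta(\mu).$$

**Remark 1.** The helical case is $p^2+q^2=0$. Such vectors are allowed in the multi-soliton construction of [2]. However, the position and phase defined there require $p^2+q^2\ne0$.

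### 2.2 Simple poles of higher rank

**Proposition 4.** *Let a dressing matrix have, at $x=t=0$, only simple poles at $\pm\mu,\pm\bar\mu$, where $\gamma\neq0$. Let its residue $A$ at $\mu$ have any rank. If $AJA^T=0$, the solution is the vacuum or one of the rank one solutions (15). If $AJA^T\ne0$, then $(m,m')=(2,0)$.*

*Proof.* By (12), the lattice at $\mu$ is $\Lambda=\Xi^{-1}N(r)\mathcal O^{n+2}$. Since
$$N(r)^{-1}JN(r)=J+i\,r\wedge e_+,$$
for $l\ge0$ we have $z^lJ\Lambda\subset\Lambda$ if and only if $m\le l$. This holds for $l=2$, because $z^2J\Lambda\subset z\mathcal O^{n+2}\subset\Lambda$. By (13) it holds for $l=1$ exactly when $JW\cdot W=0$, that is, when $AJA^T=0$.

By (8), the multiples of $e_+$ in $\Lambda$ form $s^{-1}\mathcal Oe_+$, while the $e_+$-coordinates of all elements of $\Lambda$ form $s^{-1}z^{-m-m'}\mathcal O$. As $ze_+\in\Lambda\subset z^{-1}\mathcal O^{n+2}$, both $zs$ and $s^{-1}z^{1-m-m'}$ are holomorphic. Hence $m+m'\le2$. ∎

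By Proposition 7 below, the second case is a pair of helical solitons at distance $2\omega^{-1}\log|t|+O(1)$. It is therefore not a breather.

This case does occur. Take an isotropic unit vector $\xi\in\mathbb C^n$, and let $W$ be spanned by $e_++\xi$ and $e_--\bar\xi$. The lattice $z^{-1}W+W^\perp+z\mathcal O^{n+2}$, with $\perp$ taken for the bilinear product, is self-dual, and $JW\cdot W\ne0$.

### 2.3 Periodic solutions

Call a smooth solution of (1) *localised* if $u(\cdot,t)\in L^1(\mathbb R)$ for each $t$, and $(\alpha,\beta)\to(0,1)$ as $|x|\to\infty$, locally uniformly in $t$. We show after (19) that every $w[r]$ is localised.

**Proposition 5.** *Let $x_0\in\mathbb R$, $t_0\ne0$ and $\Omega\in O(n,\mathbb R)$. A localised solution satisfies*
$$(u,\alpha,\beta)(x+x_0,t+t_0)=(\Omega u,\Omega\alpha,\beta)(x,t) \tag{16}$$
*if and only if it equals $w[r]$, where all poles $\mu$ of $r$ are simple and satisfy*
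$$|\mu|^2x_0=-t_0,\qquad \Omega\operatorname{Res}_\mu r=e^{2i\gamma x_0}\operatorname{Res}_\mu r.$$

*Proof.* Assume (16). For real $\lambda$, let $\Phi_\pm$ be the solutions of $\Phi_x=\lambda[J,\Phi]+U\Phi$ that tend to $I$ as $x\to\pm\infty$. They are real, orthogonal and continuous in $\lambda$, and they have the last symmetry in (5).

For $\lambda\ne0$, the evolution $\Phi_t=-\lambda^{-1}(V\Phi-\Phi J)$ preserves the limits at $\pm\infty$, since $V\to J$. So $\Phi_\pm\Psi_0$ solve (4), and $\Phi_+^{-1}\Phi_-=\Psi_0S(\lambda)\Psi_0^{-1}$.

By (16), $S$ commutes with $\mathrm{diag}(1,1,\Omega^{-1})\Psi_0(\lambda;x_0,t_0)$. The eigenvalue of this matrix on $e_-$ is simple for all but countably many $\lambda$. By continuity,
$$\Phi_-e_-=d(\lambda)\,\Phi_+e_-,\qquad |d(\lambda)|=1\qquad(\lambda\in\mathbb R).$$

Consider $Y_1=\Phi_+e_+$, $Y_2=\Phi_+(\mathbf c\wedge e_+)\Phi_+^{-1}$ with $\mathbf c\in\mathbb C^n$, and $Y_3=\Phi_-e_-$. Each solves a Volterra equation
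$$Y(x)=Y^0+\int_{\pm\infty}^xe^{\lambda(x-y)K}\,\widetilde U(y)Y(y)\,dy,$$
where $(K,\widetilde U)$ is, respectively, $(J-i,U)$, $(\operatorname{ad}J-i,\operatorname{ad}U)$ or $(J+i,U)$. The eigenvalues of $K$ are $0,-i,-2i$ in the first two cases and $0,i,2i$ in the third. The kernels are therefore bounded for $\operatorname{Im}\lambda\ge0$. So the $Y_l$ extend holomorphically to $\mathbb C_+$ and are continuous up to $\mathbb R$.

In each case $\widetilde UY^0$ has no component in $\ker K$. The Riemann–Lebesgue lemma and Gronwall's inequality then give $Y\to Y^0$ as $\lambda\to\infty$ in the closed half-plane. Thus $d=Y_1\cdot Y_3$ extends to $\mathbb C_+$, tends to $1$ and has finitely many zeros.

The formulas
$$\Phi_+e_+=Y_1,\qquad \Phi_+\mathbf c=Y_2Y_3/d,\qquad \Phi_+e_-=Y_3/d$$
extend $\Phi_+$ meromorphically to $\mathbb C_+$, with finitely many poles and limit $I$ at infinity. By Schwarz reflection $\Phi_+$ is rational. It is a dressing matrix, so the solution is some $w[r]$.

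By Proposition 2, $w[r]$ satisfies (16) exactly when $e^{i\theta_0}r-\Omega r$ is holomorphic in $\mathbb C_+$, where $\theta_0=\lambda x_0-t_0/\lambda$. Write $r=a_mz^{-m}+a_{m-1}z^{1-m}+\cdots$ at a pole. The leading term gives $\Omega a_m=e^{i\theta_0(\mu)}a_m$. Hence $\theta_0(\mu)$ is real, which means that $|\mu|^2x_0=-t_0$ and $\theta_0(\mu)=2\gamma x_0$.

If $m\ge2$, the next term gives
$$(\Omega-e^{i\theta_0(\mu)})a_{m-1}=i\theta_0'(\mu)e^{i\theta_0(\mu)}a_m,\qquad \theta_0'(\mu)=x_0(1-\bar\mu/\mu)\ne0.$$
This is impossible because $\Omega$ is diagonalisable. For simple poles the leading terms give the only conditions. ∎

## 3 Multi-soliton solutions at large time and their interactions

Fix $r\in\mathcal R$ and one of its poles $\mu$. Put $f=z^mr$, and choose a constant isotropic vector $\eta_0\in\mathbb C^n$ with $f(\mu)\cdot\eta_0\ne0$. This is possible because isotropic vectors span $\mathbb C^n$. Define
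$$\xi=f-\frac{f\cdot f}{2f\cdot\eta_0}\,\eta_0,\qquad \eta=\begin{cases}z^{m'-m}(f-\xi),&m'>0,\\ \eta_0,&m'=0.\end{cases}$$
By (2), $f\cdot f$ vanishes to order exactly $m-m'$ if $m'>0$, and to order at least $m$ otherwise. Hence $\xi,\eta\in\mathcal O^n$ and
$$r\equiv z^{-m}\xi+z^{-m'}\eta\pmod{\mathcal O^n},\qquad \xi\cdot\xi=\eta\cdot\eta=0,\qquad (\xi\cdot\eta)(\mu)\ne0. \tag{17}$$
We make this choice for $\gamma\ge0$. For $\gamma>0$ we then use $(-1)^{m-1}\xi^\sharp$ and $(-1)^{m'-1}\eta^\sharp$ at $-\bar\mu$.

We have $\mathcal O^n=\mathcal O\xi\oplus\mathcal O\eta\oplus F$, where $F$ consists of the germs orthogonal to $\xi$ and $\eta$. Let $v_0,v_1$ be the standard basis of $\mathcal O^2$, and identify
$$e_-=v_0\otimes v_0,\quad \xi=v_1\otimes v_0,\quad \eta=v_0\otimes v_1,\quad -(\xi\cdot\eta)e_+=v_1\otimes v_1.$$
Let $L(\varphi)$ send $v_0$ to $v_0+\varphi v_1$ and fix $v_1$. By (8), $N(\varphi\xi+\varphi'\eta)$ acts as $L(\varphi)\otimes L(\varphi')$ and fixes $F$. So the lattice (10) is
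$$\Lambda_\mu(x,t)=(\ell_m\otimes\ell_{m'})\oplus F,\qquad \ell_m=L(e^{i\theta}z^{-m})\mathcal O^2. \tag{18}$$
The identification does not depend on $x$ or $t$.

The product $\ell\otimes\ell'$ is Lipschitz in $\ell,\ell'$ when these range over the lattices $G\mathcal O^2$, $\det G=1$, between $z^M\mathcal O^2$ and $z^{-M}\mathcal O^2$. Indeed, these lattices form a compact set, namely the $z$-invariant subspaces of dimension $2M$. The space $(\ell\otimes\ell')/z^{2M}\mathcal O^4$ is the image of $(\ell/z^{3M}\mathcal O^2)\otimes_{\mathbb C}(\ell'/z^{3M}\mathcal O^2)$ under a fixed linear map, and it has constant dimension $8M$. The range of a Lipschitz family of matrices of constant rank on a compact set is Lipschitz.

It remains to study $\ell_m$ for $m\geq1$. Write $e^{i\theta(\lambda)}=e^{i\theta(\mu)}\sum_{l\ge0}p_lz^l$, and put $p_l=0$ for $l<0$. Modulo $z^m\mathcal Ov_0+\mathcal Ov_1$, the lattice $\ell_m$ is the graph of the Hankel matrix
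$$H_{kl}=e^{i\theta(\mu)}p_{m-1-k-l},\qquad 0\le k,l<m,$$
acting from the span of the $z^lv_0$ to the span of the $z^{-k-1}v_1$.

Up to the order of its rows, $H$ is the matrix of multiplication by $e^{i\theta}$ on $\mathcal O/z^m\mathcal O$. With $y=x+t/|\mu|^2$, this gives
$$\|H^{\pm1}\|\le C(1+|y|+|t|)^{m-1}e^{\mp\omega y}. \tag{19}$$
So the lattices (18) approach $J$-invariant ones exponentially as $x\to\pm\infty$, locally uniformly in $t$. By (a) and (b), $w[r]$ is localised.

Define
$$\tau=\tau_\mu=\frac{2\omega t}{\mu|\mu|^2},\qquad c_{m,\,m-1-2k}=\frac{(-1)^k\,k!}{(m-1-k)!}\quad(0\le k<m),$$
and put $c_{m,j}=0$ for $j\notin\Sigma_m$.

**Proposition 6.** *Let $h_k=c_{m,j}\tau^je^{i\theta(\mu)}$, where $j=m-1-2k$. As $|t|\to\infty$, the distance between the graphs of $H$ and $\mathrm{diag}(h_0,\dots,h_{m-1})$ is $O(|t|^{-1}\log|t|)$, uniformly in $x\in\mathbb R$. For $m=1$ the graphs coincide.*

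*Proof.* The last assertion is immediate. Put $\epsilon_0=|t|^{-1}\log|t|$. If $\omega y\ge m\log|t|$, both matrices are $O(|t|^{-1})$, by (19) and the definition of $h_k$. If $\omega y\le-m\log|t|$, the same holds for their inverses. So we may assume $y=O(\log|t|)$.

We have $i\theta(\lambda)-i\theta(\mu)=(\tau+iy)z+t\,O(z^2)$. Therefore $p_l=\tau^l(1+O(\epsilon_0))/l!$, and
$$H=e^{i\theta(\mu)}\tau^{m-1}Z\big(H^0+O(\epsilon_0)\big)Z,\qquad Z=\mathrm{diag}(\tau^{-k}),\qquad H^0_{kl}=\frac1{(m-1-k-l)!},$$
where $H^0_{kl}=0$ for $k+l\ge m$.

The number $(m-1-k)!\,H^0_{kl}$ is the value of a monic polynomial of degree $l$ at $m-1-k$. By Vandermonde's formula, the leading minor of $H^0$ of size $q$ is
$$\prod_{k<q}\frac{(-1)^kk!}{(m-1-k)!}\neq0.$$
Gaussian elimination therefore factors the symmetric matrix $H^0+O(\epsilon_0)$ as
$$P_1\,\mathrm{diag}\big(c_{m,m-1-2k}(1+O(\epsilon_0))\big)\,P_1^T,$$
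with $P_1$ bounded and lower unitriangular.

Now $ZP_1Z^{-1}=I+O(|t|^{-1})$. Absorbing the square roots of the factors $1+O(\epsilon_0)$, we get $H=P\,\mathrm{diag}(h_k)P^T$ with $P=I+O(\epsilon_0)$. The map $P^{-T}\oplus P=I+O(\epsilon_0)$ carries the graph of $\mathrm{diag}(h_k)$ to that of $H$. ∎

We can now define the asymptotic solitons. Fix the sign of $t$, and call the distinct functions among (3) *trajectories*. They are strictly ordered for large $|t|$.

Let $X$ be a trajectory. At each pole $\mu$, let $k=k_\mu$ be the number of $j\in\Sigma_m$ with $X_{\mu,j}>X$. Let $k'=k'_\mu$ be the corresponding number for $\Sigma_{m'}$. Set
$$\Lambda^0_\mu=D_\mu\mathcal O^{n+2},\qquad D_\mu=\big(\mathrm{diag}(z^k,z^{-k})\otimes\mathrm{diag}(z^{k'},z^{-k'})\big)\oplus\mathrm{id}_F.$$
This family is $J$-invariant. It is admissible by our choice of $\xi,\eta$, and because $k=k'$ at imaginary poles. Its matrix $\Xi_X$ has blocks
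$$s_X=\prod_\mu b_\mu^{\,k_\mu+k'_\mu}\qquad\text{and}\qquad R_X.$$
The matrix $R_X$ is given by (7). It maps $z^{k'-k}\mathcal O\xi\oplus z^{k-k'}\mathcal O\eta\oplus F$ onto $\mathcal O^n$ at each pole.

For the pairs $(\mu,j)$ with $X_{\mu,j}=X$, define the constant vectors
$$a_{\mu,j}=\operatorname*{Res}_{\lambda=\mu}\ z^j\,s_XR_X\big(c_{m,j}z^{-m}\xi+c_{m',j}z^{-m'}\eta\big), \tag{20}$$
and put
$$r_X^t(\lambda)=\sum_{X_{\mu,j}=X}\frac{\tau_\mu^{\,j}\,a_{\mu,j}}{\lambda-\mu}.$$

**Proposition 7.** *Let $r\in\mathcal R$. Then $r^t_X\in\mathcal R$ for every trajectory $X$. The vectors (20) are nonzero, and $a_{\mu,j}\cdot a_{\mu,j}\ne0$ if and only if $j\in\Sigma_m\cap\Sigma_{m'}$. There is $\delta>0$ such that, as $t\to+\infty$ or $t\to-\infty$,*
$$\sup_{x\in\mathbb R}\Big|\,w[r](x,t)-\sum_Xw[r_X^t](x,t)\Big|=O(|t|^{-\delta}). \tag{21}$$
*One may take $\delta=1/2$ if the poles with $\gamma\ge0$ have distinct moduli. The error is exponentially small if all poles of $r$ are simple.*

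*Proof.* Fix $X$. If $X_{\mu,j}=X$, put
$$\rho_\mu=e^{i\theta(\mu)}(\tau z)^j\big(c_{m,j}z^{-m}\xi+c_{m',j}z^{-m'}\eta\big).$$
If there is no such $j$, put $\rho_\mu=0$. Define $\Lambda^X_\mu=N(\rho_\mu)\Lambda^0_\mu$. We first identify $w(\Lambda^X)$ and then compare $\Lambda^X$ with (18).

If $j\in\Sigma_m$, then $j=m-1-2k$, and likewise for $m'$. Hence
$$\rho_\mu=hz^{-2k-1}\xi+h'z^{-2k'-1}\eta,$$
where $h=c_{m,j}\tau^je^{i\theta(\mu)}$ and $h'=c_{m',j}\tau^je^{i\theta(\mu)}$. We take $h=h'=0$ when $\rho_\mu=0$. It follows that
$$s_XR_X\rho_\mu=z^{-1}\,\big(s_Xz^{-k-k'}\big)\,\big(\Xi_XD_\mu\big)(h\xi+h'\eta). \tag{22}$$
The first bracket is holomorphic and nonzero at $\mu$. The second is holomorphic and orthogonal. So, when $X_{\mu,j}=X$, (22) has a simple pole with residue $e^{i\theta(\mu)}\tau^ja_{\mu,j}$. By (17), $a_{\mu,j}\neq0$, and $a_{\mu,j}\cdot a_{\mu,j}$ is a nonzero multiple of $c_{m,j}c_{m',j}$.

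We have $\tau_{-\bar\mu}=-\bar\tau_\mu$, and hence $\rho_{-\bar\mu}=-\rho_\mu^\sharp$. At an imaginary pole this uses $m'=m$ and $\xi+\eta=z^mr$. Thus $r_X^t\in\mathcal R$. By (9), $\Xi_X\Lambda^X_\mu=N(e^{i\theta}r_X^t)\mathcal O^{n+2}$, and (c) gives
$$w(\Lambda^X)=w[r_X^t](x,t). \tag{23}$$

Let $\epsilon$ be the maximum of $\exp(-\frac12\omega|X_{\mu,j}-X'|)$ over all pairs $(\mu,j)$ and all trajectories $X'\ne X_{\mu,j}$; an empty maximum is zero. Add $|t|^{-1}\log|t|$ to $\epsilon$ if $r$ has a multiple pole. By (3), $\epsilon$ obeys the error bounds in the statement.

Divide the $x$-axis at the midpoints between neighbouring trajectories, and let $I_X$ be the interval containing $X(t)$. The graph of $\mathrm{diag}(h_l)$ in Proposition 6 is the direct sum of the lines spanned by
$$z^lv_0+h_lz^{-l-1}v_1,\qquad |h_l|=\mathrm{const}\cdot e^{-\omega(x-X_{\mu,m-1-2l})}.$$

Let $x\in I_X$. Then $h_l^{-1}=O(\epsilon)$ for the trajectories to the right of $X$, and $h_l=O(\epsilon)$ for those to the left. Replacing these $h_l$ by $\infty$ and $0$, respectively, moves the graph by $O(\epsilon)$. The result is the lattice
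$$\mathcal O\big(z^kv_0+hz^{-k-1}v_1\big)+\mathcal Oz^{-k}v_1=L(hz^{-2k-1})\,\mathrm{diag}(z^k,z^{-k})\,\mathcal O^2. \tag{24}$$
So $\ell_m$ is within $O(\epsilon)$ of (24), and the same holds for $\ell_{m'}$ with $h',k'$. Taking tensor products in (18) shows that $\Lambda_\mu(x,t)$ is within $O(\epsilon)$ of $\Lambda^X_\mu$. By (a) and (23),
$$w[r]-w[r_X^t]=O(\epsilon)\qquad\text{on } I_X.$$

Let $x\notin I_X$. Then $|x-X|\ge\frac12|X'-X|$ for some trajectory $X'\ne X$. Thus each of $h,h'$ is either $O(\epsilon)$ or has reciprocal $O(\epsilon)$. The lattice (24) is then within $O(\epsilon)$ of $\mathrm{diag}(z^l,z^{-l})\mathcal O^2$, with $l=k$ or $l=k+1$. Hence $\Lambda^X$ is within $O(\epsilon)$ of a $J$-invariant family. By (a), (b) and (23),
$$w[r_X^t]=O(\epsilon)\qquad\text{outside } I_X.$$
The last two estimates give (21). ∎

If only $\mu$ and $-\bar\mu$ contribute to $X$, the corresponding term of (21) is the soliton of Proposition 3 with $a=\tau^je^{i\theta(\mu)}a_{\mu,j}$. It is located at $X_{\mu,j}(t)+\mathrm{const}$. Different pairs of poles share a trajectory only when both $|\mu|$ and $j/\omega$ agree. The term is then a bound state, with simple poles on one circle.

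For $\gamma\ne0$ all values $0\le m'\le m$ occur, as one sees by taking constant isotropic vectors $\xi$ and $\eta=\bar\xi$ in (17). For example, a triple pole splits as follows.

| $m'$ | values of $j$ | solitons |
|---|---|---|
| 3 | $2,0,-2$ | three breathers |
| 2 | $2,1,0,-1,-2$ | five helical solitons |
| 1 | $2,0,-2$ | a breather between two helical solitons |
| 0 | $2,0,-2$ | three helical solitons |

### 3.1 Shifts of kinks and breathers

Write $a^\pm_{\mu,j}$ for the vectors (20) at $t\to\pm\infty$. We measure the position of a soliton relative to its trajectory (3). With $\kappa$ running over the poles of $r$, put
$$\zeta_\mu=\prod_{|\kappa|>|\mu|}b_\kappa(\mu)^{m_\kappa+m'_\kappa}\prod_{|\kappa|<|\mu|}b_\kappa(\mu)^{-m_\kappa-m'_\kappa}.$$

**Proposition 8.** *If $j\in\Sigma_m\cap\Sigma_{m'}$, then $a^+_{\mu,j}\cdot a^+_{\mu,j}=\zeta_\mu^2\,a^-_{\mu,j}\cdot a^-_{\mu,j}$. Hence a kink or breather that is alone on its trajectory is shifted by $\omega^{-1}\log|\zeta_\mu|$, and the phase of a breather changes by $2\arg\zeta_\mu$. If $m'=m$ at every pole, then $a^+_{\mu,j}=\zeta_\mu a^-_{\mu,j}$.*

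*Proof.* Let $X=X_{\mu,j}$. A pole with $|\kappa|>|\mu|$ has all its trajectories to the right of $X$ as $t\to+\infty$, and to the left as $t\to-\infty$. For $|\kappa|<|\mu|$ the sides are reversed. For $|\kappa|=|\mu|$ the order is the same in both limits. So $s_X^+/s_X^-$ takes the value $\zeta_\mu$ at $\mu$.

The orthogonal matrix $\Xi_XD_\mu$ drops out of the square of (22), which gives the first formula. The shifts follow from the positions and phases defined after Proposition 3. If $m'=m$ at every pole, then $k=k'$ everywhere and $R_X=I$. ∎

For two kinks or breathers these are the formulas of [2, Section 3], where the phase has the opposite sign convention.

### 3.2 Interaction with a helical soliton

Let all poles of $r$ be simple. Then (20) becomes
$$a_{\mu,0}=s_X(\mu)R_X(\mu)\operatorname{Res}_\mu r.$$
Only the helical solitons to the right of $X$ contribute to $R_X$. For an isotropic vector $a\neq0$, put
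$$R_{\mu,a}(\lambda)=I+(g-1)\frac{aa^*}{|a|^2}+(g^{-1}-1)\frac{\bar aa^T}{|a|^2},\qquad g=\frac{\lambda^2-\mu^2}{\lambda^2-\bar\mu^2}.$$
This matrix is orthogonal, even in $\lambda$ and real on $\mathbb R$. It maps the rank one lattices of $a$ at $\mu$ and of $\bar a$ at $-\bar\mu$ onto $\mathcal O^n$. By uniqueness in Proposition 1, $R_X$ is obtained from $I$ by the steps
$$R\longmapsto R_{\mu,\,R(\mu)\operatorname{Res}_\mu r}\;R,$$
one for each of those helical solitons, taken in any order.

**Proposition 9.** *Consider two solitons with $|\mu_1|<|\mu_2|$, $\gamma_1>0$, $\gamma_2\ge0$ and incoming vectors $a_1,a_2$. Suppose the first is helical. Put $g=(\mu_2^2-\mu_1^2)/(\mu_2^2-\bar\mu_1^2)$ and*
$$E=1+(|g|^{-2}-1)\frac{|\bar a_1\cdot a_2|^2}{|a_1|^2|a_2|^2}+(|g|^2-1)\frac{|a_1\cdot a_2|^2}{|a_1|^2|a_2|^2}.$$

1. *If the second soliton is helical, it is shifted by $\omega_2^{-1}(\log|\zeta_{\mu_2}|+\frac12\log E)$. Here $|g|<1$. For fixed poles, $E$ takes every value in $[|g|^2,|g|^{-2}]$ if $n\ge3$, and exactly the two end values if $n=2$.*
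2. *If it is a breather, its shape parameter $\chi$ is multiplied by $E$.*
3. *If it is a kink, its direction is rotated through the angle $|\arg g|$ in the plane spanned by $\operatorname{Re}a_1$ and $\operatorname{Im}a_1$.*

*Proof.* The first soliton is on the right as $t\to-\infty$, so $a_1=\operatorname{Res}_{\mu_1}r$. The second is on the right as $t\to+\infty$, so its outgoing vector is $a_2^+=\operatorname{Res}_{\mu_2}r$. Therefore
$$a_2^+=\zeta_{\mu_2}R_{\mu_1,a_1}(\mu_2)^{-1}a_2.$$
In particular, all incoming vectors of the stated types occur.

The vectors $a_1$ and $\bar a_1$ are orthogonal for the Hermitian product. Hence
$$|a_2^+|^2=|\zeta_{\mu_2}|^2E\,|a_2|^2,\qquad a_2^+\cdot a_2^+=\zeta_{\mu_2}^2\,a_2\cdot a_2.$$
This gives the shift in the first statement, and the second statement.

If $\gamma_2>0$, then $\mu_1^2,\mu_2^2\in\mathbb C_+$, so $|g|<1$. The number $E$ is a convex combination of $|g|^{-2}$, $|g|^2$ and $1$. It takes its extreme values at $a_2=a_1$ and $a_2=\bar a_1$. For $n=2$ these span the only isotropic lines. For $n\ge3$ the isotropic lines form a connected set, so all intermediate values occur.

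For a kink, $|g|=1$ and $\zeta_{\mu_2}>0$, which gives the third statement. ∎

For example, take two helical solitons with $\mu_1=1+i$ and $\mu_2=2+i$. The second is shifted by $\log5$ when $a_2=a_1$, and by $\log(13/9)$ when $a_2=\bar a_1$. The formula of [2] gives $\log(65/9)$ for these poles. So the poles alone do not determine the shifts, even for dressing of rank one.

## 4 Conclusion

We have determined the large-time behaviour of every solution of (1) obtained from the vacuum by rational dressing. The types and trajectories of the emitted solitons are fixed by the poles and the integers $m,m'$, and their vectors are given by (20). The positions and phases of kinks and breathers obey a scalar collision law. Helical solitons rotate kinks, change the shapes of breathers, and shift one another by amounts that depend on their polarisations.

Residues of higher rank give either a rank one solution or a separating pair of helical solitons. Proposition 5 shows that no further localised periodic solutions exist outside the dressing construction. The asymptotic results concern reflectionless solutions; we have not considered solutions with radiation.
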